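\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact Solution and Optimal Gutzwiller-Baeriswyl Wave Functions for the $1/r$-Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave functions for the $1/r$-Hubbard chain in which $m$ Gutzwiller and Baeriswyl correlators act alternately on the Fermi sea or on its Gutzwiller projection. We first prove the spectrum which Gebhard and Ruckenstein conjectured in 1992, including all degeneracies. We then reduce the variational problem for every $m$ to the choice of the zeros of one polynomial. The exact ground state of $N$ electrons is obtained with $N/2$ correlators, and not with fewer. In the thermodynamic limit we determine the optimal energy error up to constant factors. It is of order $\sqrt{m}\exp(-\pi\sqrt{6m})$ at the Mott transition, and it decays exponentially, with an explicit rate, everywhere else. Neither family has a transition of its own at finite $m$, but for every $m$ their energies cross precisely where the interaction equals the bandwidth.
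\end{abstract}
\maketitle

\section{Introduction}
\label{sec1}

A common way to describe correlated electrons is to apply a few simple operators to an uncorrelated state. Gutzwiller's correlator~\cite{Gutzwiller} reduces the weight of doubly occupied sites, and Baeriswyl's correlator~\cite{Baeriswyl} reduces the weight of states with high kinetic energy. Two questions decide how useful this strategy is: (i)~how fast does the trial state approach the ground state when more correlators are added, and (ii)~can it locate a metal-to-insulator transition? To answer them one needs a model in which both the ground state and the trial states are under complete control.

We consider the $1/r$-Hubbard chain~\cite{GR} on an even number $L$ of sites,
\begin{equation}
\hat H=\hat T+U\hat D=\sum_{l\neq l',\sigma}t_{l,l'}\,\hat c^\dagger_{l,\sigma}\hat c_{l',\sigma}+U\sum_l\hat n_{l,\uparrow}\hat n_{l,\downarrow},
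\qquad
t_{l,l'}=\frac{iW(-1)^{l-l'}}{2L\sin[\pi(l-l')/L]} .
\label{H}
\end{equation}
Its dispersion is $Wk/2\pi$, where $k$ runs through the odd multiples of $\pi/L$ in $(-\pi,\pi)$. For ground state properties we take $U>0$ and an even particle number $N=nL$ with $0<n\le1$.

Gebhard and Ruckenstein conjectured the spectrum of this model, which implies a Mott transition at $n=1$, $U=W$~\cite{GR,GGR}. Later work found eigenfunctions at $U=\infty$~\cite{WZC}, an asymptotic Bethe Ansatz~\cite{Bares}, and a Yangian symmetry~\cite{GI}. The transition was corroborated numerically~\cite{GL}. We know of no proof of the conjecture, and of no construction of the ground state at finite $U$.

Assuming the conjecture, Gebhard and Girndt~\cite{GG} evaluated a wave function with one correlator of each kind. They reported an energy error of at most 1.6\%, but no transition at finite $U$, and they doubted that such wave functions can succeed in one dimension. Dzierzawa, Baeriswyl and coworkers~\cite{DBD} then located the transition by comparing the simplest metallic and insulating trial states. For short-range hopping, Monte Carlo calculations showed that long-range Jastrow factors can describe Mott insulators~\cite{Capello}. Products of several correlators have been studied numerically for the Hubbard model~\cite{Otsuka} and for the critical Ising chain, where very fast convergence was observed~\cite{Beach}. Their unitary counterparts are known to become exact for the Ising chain at a depth proportional to its length~\cite{QAOA}.

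In this work we prove the conjecture, and we answer both questions for any number of correlators. Section~\ref{sec2} gives the exact spectrum and the ground state. In section~\ref{sec3} we evaluate and optimize the correlated wave functions, and section~\ref{sec4} contains our conclusions. The longer proofs are given in three appendices.

\section{Exact Spectrum}
\label{sec2}

We use the abbreviations $\hat A=\hat T/W$, $\Lambda=W+U$, $\delta=W-U$, and
\begin{equation}
\kappa_i=\frac{2i-L-1}{2L},\qquad y_j=\frac jL,\qquad \epsilon(y)=\sqrt{\Lambda^2-4WUy}\, .
\end{equation}
Consider the $4^L$ words ${\bf s}=s_1\ldots s_L$ in the spin letters $\downarrow,\uparrow$ and the charge letters $\bullet,\circ$. The letters carry the particle number and spin of a singly occupied, doubly occupied, or empty site. We say that ${\bf s}$ has a \emph{pair} on the bond $j$ if $s_js_{j+1}$ is $\uparrow\downarrow$ or $\bullet\circ$. Let $J({\bf s})\subset\{1,\ldots,L-1\}$ be the set of these bonds, and let ${\bf s}^j$ be the word with the pair on $j$ flipped, $\uparrow\downarrow\;\leftrightarrow\bullet\circ$. Pairs never overlap, and a flip does not change $J({\bf s})$.

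Our first result is proved in appendix~\ref{appa}. \emph{The Fock space has an orthonormal basis $|{\bf s}\rangle$, with the particle number and $S^z$ of the word ${\bf s}$, in which $\hat D$ counts the letters $\bullet$ and}
\begin{equation}
\hat A|{\bf s}\rangle=\alpha({\bf s})|{\bf s}\rangle+\sum_{j\in J({\bf s})}\sqrt{y_j(1-y_j)}\,|{\bf s}^j\rangle ,
\qquad
\alpha({\bf s})=\sum_{i:\;s_i=\uparrow,\downarrow}\kappa_i .
\label{eff}
\end{equation}

A \emph{sector} is specified by the set $J$ and the unpaired letters. Within a sector each pair is an independent two-level system. In the basis $(\uparrow\downarrow,\bullet\circ)$ it contributes $y-1+\hat A_y$ to $\hat A$ and $\hat D_y$ to $\hat D$, where $y=y_j$ and
\begin{equation}
\hat A_y=\begin{pmatrix}y&\sqrt{y(1-y)}\\ \sqrt{y(1-y)}&1-y\end{pmatrix},
\qquad
\hat D_y=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\label{block}
\end{equation}
are projectors. The complete spectrum is therefore
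\begin{equation}
E=W\sum_{\text{unpaired spins}}\kappa_i+U\sum_{\text{unpaired }\bullet}1+\sum_{j\in J}\left[W(y_j-1)+\frac{\Lambda\pm\epsilon(y_j)}2\right],
\label{spectrum}
\end{equation}
with independent signs. This is the conjecture of Ref.~\cite{GR}. If each pair is rotated to the eigenbasis of $\hat A_y$, eq.~(\ref{eff}) becomes the effective Hamiltonian used in Ref.~\cite{GG}, with ${\cal K}=2\pi\kappa_i$.

To find the ground state we take the lower signs. A pair then costs
\begin{equation}
p(y)=W(2y-1)-\chi(y),\qquad \chi(y)=Wy-\frac{\Lambda-\epsilon(y)}2 .
\end{equation}
The function $p$ increases strictly up to $p(1)=\min(U,W)$. Since $2y_j-1=\kappa_j+\kappa_{j+1}$, the number $\chi_j=\chi(y_j)$ is the energy gained by pairing two adjacent spins. The function $\chi$ is strictly concave with $\chi(0)=0$ and $\chi(1)\ge0$.

We minimize eq.~(\ref{spectrum}) over all non-overlapping arrangements of pairs and single letters with $N$ electrons. First we push all pairs and single spins to the left until no gaps remain, which lowers the energy. The number of single spins is even. Suppose that the first two are at $i$ and $i+2h+1$, with $h$ pairs between them. We replace this stretch by $h+1$ pairs and gain
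\begin{equation}
\sum_{r=0}^{2h}(-1)^r\chi_{i+r}=\frac{\chi_{i-1}+\chi_{i+2h+1}}2+\frac12\sum_{r=0}^h\left(2\chi_{i+2r}-\chi_{i+2r-1}-\chi_{i+2r+1}\right)>0 .
\end{equation}
In this way all single spins are removed. Finally we replace each unpaired $\bullet$ by a further pair, which costs $p<U$.

The ground state is thus unique. It lies in the sector with pairs on the bonds $1,3,\ldots,N-1$, followed by letters $\circ$, and
\begin{equation}
E_0(N)=\sum_{r=1}^{N/2}p(y_{2r-1}) .
\label{E0}
\end{equation}
This sector also contains the Fermi sea $|{\rm FS}\rangle$, as the limit $U\to0$ shows. Particle-hole symmetry gives $E_0(L+2)=E_0(L-2)+2U$. Hence the charge gap at half filling is
\begin{equation}
\tfrac12\left[E_0(L+2)+E_0(L-2)-2E_0(L)\right]=U-p(1-1/L)\;\longrightarrow\;\max(U-W,0),
\end{equation}
which proves that the Mott transition occurs at $U_c=W$.

\section{Correlated Wave Functions}
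\label{sec3}

We define two families with $m$ alternating correlators each,
\begin{subequations}
\label{families}
\begin{align}
|\psi^{\rm F}_m\rangle&=\cdots b_2^{\hat A}\,g_2^{\hat D}\,b_1^{\hat A}\,g_1^{\hat D}\,|{\rm FS}\rangle ,\\
|\psi^{\rm G}_m\rangle&=\cdots g_2^{\hat D}\,b_2^{\hat A}\,g_1^{\hat D}\,b_1^{\hat A}\,\hat P_{D=0}|{\rm FS}\rangle .
\end{align}
\end{subequations}
Here $\hat P_{D=0}$ is the Gutzwiller projector, and in the exponents $\hat A$ is measured from its value in the Fermi sea. The Gutzwiller, Baeriswyl, and Gutzwiller-Baeriswyl states of Ref.~\cite{GG} are $\psi_1^{\rm F}$, $\psi_1^{\rm G}$, and $\psi_2^{\rm F}$. The usual range of the parameters is $[0,1]$, but we admit any complex values for which the state does not vanish.

Let $\Delta_m^{\rm F}$ and $\Delta_m^{\rm G}$ be the smallest errors in the energy per site which these families reach in the thermodynamic limit. We will show that
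\begin{subequations}
\label{main}
\begin{equation}
\Delta_m^{\rm F}=\min_{\epsilon(n)\le a_i\le\Lambda}\;\frac1{4WU}\int_{\epsilon(n)}^{\Lambda}d\epsilon\;\epsilon^2\,F\!\left(w_\delta(\epsilon)B(\epsilon)^2\right),
\end{equation}
where
\begin{equation}
F(X)=\frac X{1+X},\qquad
w_\delta(\epsilon)=\frac{(\epsilon-\delta)(\Lambda-\epsilon)}{(\epsilon+\delta)(\Lambda+\epsilon)},\qquad
B(\epsilon)=\prod_{i=1}^m\frac{\epsilon-a_i}{\epsilon+a_i}.
\end{equation}
\end{subequations}
For $\Delta_m^{\rm G}$ one replaces $w_\delta$ by $w_{-\delta}$. Both minima are attained with parameters in $[0,1]$.

\subsection{Variational energy}
\label{energy}

All states~(\ref{families}) lie in the ground state sector and are products over its $N/2$ pairs. Consider one pair and put $q=1-y$, so that $\epsilon^2=\delta^2+4WUq$. Let $|{\rm F}\rangle$ and $|{\rm G}\rangle$ be the unit vectors annihilated by $\hat A_y$ and $\hat D_y$, with $\langle{\rm F}|{\rm G}\rangle=\sqrt q$. Up to a constant, the Hamiltonian of the pair is
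\begin{equation}
W\hat A_y+U\hat D_y=\Lambda-W|{\rm F}\rangle\langle{\rm F}|-U|{\rm G}\rangle\langle{\rm G}| .
\end{equation}
The exchange $({\rm F},W,b)\leftrightarrow({\rm G},U,g)$ interchanges the two families and reverses the sign of $\delta$. This is the duality used in Ref.~\cite{DBD}, and it allows us to treat $\psi_m^{\rm F}$ only.

We write the state of the pair as $Q|{\rm F}\rangle+\sqrt q\,P|{\rm G}\rangle$. The Fermi sea has $(Q,P)=(1,0)$, and the correlators act as
\begin{equation}
g^{\hat D}:\;(Q,P)\to\bigl(gQ,\;P+(1-g)Q\bigr),
\qquad
b^{\hat A}:\;(Q,P)\to\bigl(Q+(1-b)qP,\;bP\bigr).
\label{rec}
\end{equation}
After $m$ steps $Q$ and $P$ are polynomials in $q$ of degree at most $\lfloor m/2\rfloor$ and $\lfloor(m-1)/2\rfloor$. Consequently
\begin{equation}
\Phi(\epsilon)=2UQ-(\delta+\epsilon)P
\label{Phi}
\end{equation}
is a polynomial in $\epsilon$ of degree at most $m$. It is the same for all pairs.

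The eigenvectors with energies $(\Lambda\mp\epsilon)/2$ are
\begin{equation}
|\pm\rangle=(\delta\pm\epsilon)|{\rm F}\rangle+2U\sqrt q\,|{\rm G}\rangle,
\qquad
\langle\pm|\pm\rangle=\epsilon(\epsilon\pm\delta)(\Lambda\pm\epsilon)/W .
\end{equation}
The determinant of the trial state and $|\pm\rangle$ in the basis $({\rm F},{\rm G})$ is $\sqrt q\,\Phi(\pm\epsilon)$. The angle $\theta$ between the trial state and the ground state $|+\rangle$ therefore obeys
\begin{equation}
\tan^2\theta=w_\delta(\epsilon)\left|\frac{\Phi(\epsilon)}{\Phi(-\epsilon)}\right|^2 .
\label{angle}
\end{equation}
The pair has the excess energy $\epsilon\sin^2\theta=\epsilon F(\tan^2\theta)$. For $L\to\infty$ the sum over pairs, divided by $L$, becomes $\frac12\int_0^ndy=(4WU)^{-1}\int\epsilon\,d\epsilon$.

A complex zero $a$ of $\Phi$ contributes the factor
\begin{equation}
\left|\frac{\epsilon-a}{\epsilon+a}\right|\ge\frac{\bigl|\epsilon-|a|\bigr|}{\epsilon+|a|}
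\end{equation}
to $|\Phi(\epsilon)/\Phi(-\epsilon)|$. If $|a|$ lies outside the range of $\epsilon$, the right-hand side decreases further when $|a|$ is moved to the nearest end of this range. If there are fewer than $m$ zeros, additional ones in this range only lower the energy. No trial state can therefore do better than eq.~(\ref{main}).

Conversely, appendix~\ref{appb} shows that any $m$ positive numbers $a_i\ge|\delta|$ are the zeros of $\Phi$ for suitable parameters in $[0,1]$. A zero at $a=0$ gives the factor one and is never optimal. This proves eq.~(\ref{main}).

\subsection{Exact ground state wave function}

On a finite chain we may put one zero on each pair,
\begin{equation}
m=N/2,\qquad a_r=\sqrt{(W+U)^2-4WU(2r-1)/L}\,,\qquad r=1,\ldots,N/2 .
\label{exact}
\end{equation}
Then all angles~(\ref{angle}) vanish. \emph{For every $U>0$ the exact ground state is a product of $N/2$ Gutzwiller and Baeriswyl correlators applied to the Fermi sea.} This wave function is written in terms of the original electron operators. Its parameters follow from eq.~(\ref{exact}) by the finite recursion of appendix~\ref{appb}. Fewer correlators never suffice, because a non-zero polynomial of lower degree cannot vanish at $N/2$ points.

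Far fewer correlators are needed if a small error is tolerated. With $\psi_m^{\rm F}$ for $U\le W$ and $\psi_m^{\rm G}$ for $U\ge W$, the overlap of the normalized trial state with the ground state $\psi_0$ can be made to obey
\begin{equation}
1-|\langle\psi_0|\psi_m\rangle|^2\le2L\exp\left[-\frac{2\pi^2m}{\ln(16L)}\right],
\label{overlap}
\end{equation}
see appendix~\ref{appc}. Thus ${\cal O}(\ln^2L)$ correlators give an overlap which tends to one, uniformly in $U$ and $n$.

\subsection{Optimal rate of convergence}

The following bounds hold for both families and are derived in appendix~\ref{appc}. Let $k=\epsilon(n)/\Lambda$ and $k'=\sqrt{1-k^2}$. The modulus $k$ vanishes only at the Mott point $n=1$, $U=W$. Everywhere else
\begin{equation}
c\,e^{-\gamma m}\le\Delta_m\le2\Lambda\,e^{-\gamma(m-1)},
\qquad
\gamma=2\pi\frac{K(k)}{K(k')},
\label{offcrit}
\end{equation}
where $K$ is the complete elliptic integral of the first kind, and $c>0$ does not depend on $m$. At half filling $k=|U-W|/(U+W)$, and the rate vanishes only logarithmically at the transition, $\gamma\simeq\pi^2/\ln(4/k)$.

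At the Mott point we find
\begin{equation}
\frac{\pi W}3\sqrt{6m+1}\;e^{-\pi\sqrt{6m+1}}\le\Delta_m\le C\Lambda\sqrt m\;e^{-\pi\sqrt{6m}},
\label{crit}
\end{equation}
with an absolute constant $C$. The ratio of the two sides stays bounded for $m\to\infty$. The upper bound in eq.~(\ref{crit}) in fact holds for all $U$ and $n$.

\subsection{Metal-to-insulator transition}

We now set $n=1$. As in Ref.~\cite{GG} we call $\psi_m^{\rm F}$ metallic if no $g_i$ vanishes, and $\psi_m^{\rm G}$ insulating if no $b_i$ vanishes. By eq.~(\ref{rec}) the pair at $q\to0$ is then in the state $|{\rm F}\rangle$ or $|{\rm G}\rangle$, respectively. The exact state $|+\rangle$ behaves in the same way for $U<W$ and $U>W$.

We first show that neither family has a transition of its own. If some $g_i$ vanishes, $\psi_m^{\rm F}$ belongs to the family $\psi_{m-1}^{\rm G}$. However,
\begin{equation}
\Delta_m^{\rm F}<\Delta_{m-1}^{\rm G}\qquad\text{for all }U>0 .
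\label{notrans}
\end{equation}
For $\delta\ge0$ this is clear from $w_\delta\le w_{-\delta}$ and the additional factor in $B$.

For $\delta<0$ we take the optimal $B$ of $\Delta_{m-1}^{\rm G}$ and add a zero at $|\delta|+\eta$ with small $\eta>0$. Put $u=\epsilon-|\delta|$ and $X=w_{|\delta|}B^2\le u/(2|\delta|)$. The new argument of $F$ is at most $X(1-\eta/u)^2$. Since $F$ is increasing and concave, it changes by at most
\[
F'(X)\,X\left(-\frac{2\eta}u+\frac{\eta^2}{u^2}\right).
\]
We use this estimate for $u>\eta^2$, and $F\le1$ for $u<\eta^2$. The energy then changes by at most $-c'\eta+{\cal O}(\eta^2|\ln\eta|)$ with $c'>0$, which proves eq.~(\ref{notrans}).

Hence the optimal $\psi_m^{\rm F}$ is always metallic and, by duality, the optimal $\psi_m^{\rm G}$ is always insulating. For $\psi_2^{\rm F}$ this is the finding of Ref.~\cite{GG}, where it relied on a numerical minimization.

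Next we compare the two families at equal numbers of parameters. Inside the range of integration, $w_\delta<w_{-\delta}$ holds if and only if $\delta>0$. We insert the optimal zeros of one family into the energy of the other and obtain
\begin{equation}
{\rm sgn}\left(\Delta_m^{\rm F}-\Delta_m^{\rm G}\right)={\rm sgn}(U-W)\qquad\text{for every }m .
\end{equation}
The better trial state is metallic for $U<W$ and insulating for $U>W$. The crossing which Ref.~\cite{DBD} found for the simplest states is thus unique and lies at the exact $U_c$ at every order.

\section{Conclusions}
\label{sec4}

We proved the Gebhard-Ruckenstein spectrum of the $1/r$-Hubbard chain, so that the variational energies of Ref.~\cite{GG} no longer rest on a conjecture. We then extended their two-parameter wave function to any number of correlators. The resulting hierarchy contains the exact ground state on both sides of the transition, and eqs.~(\ref{offcrit}) and~(\ref{crit}) give its optimal accuracy up to constant factors.

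The failure noted in Ref.~\cite{GG} persists at every finite order if only one family is used. It does not mean that these correlators are unsuitable in one dimension. Within the family $\psi_m^{\rm F}$ an insulator has one free parameter less than a metal, and this always costs energy. When both have the same number of parameters, the energy selects the correct phase at every $U\ne W$.

Our results concern the operators $\hat T$ and $\hat D$. We have not calculated general correlation functions, and we make no statement about pure density-density Jastrow factors. The proof of the spectrum uses the linear dispersion and does not carry over to other hopping amplitudes.

\appendix

\section{Proof of the spectrum}
\label{appa}

We first show that $\hat A$ and $\hat D$ are built from commuting pseudo-spins. A triangular basis then gives a lower bound on the number of states which carry each pseudo-spin, and a sum rule shows that this bound is an equality. We omit the hats on operators.

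\subsection{Commuting pseudo-spins}

A hopping process changes $D$ by at most one, so that $A=A_0+A_++A_-$ with $[D,A_0]=0$ and $[D,A_\pm]=\pm A_\pm$. Conversely, $D$ scatters two electrons and changes the sum of their momenta by $0$ or $\pm2\pi$. It therefore changes $A$ by $0$ or $\pm1$, as noted in Ref.~\cite{GG}. This means that
\begin{equation}
[A,[A,[A,D]]]=[A,D],
\label{DG}
\end{equation}
and the same holds with $A$ and $D$ exchanged. These are the Dolan-Grady relations of the Onsager algebra. Their finite-dimensional representations are known to consist of commuting spins~\cite{Davies}. We derive the form we need.

Let $C=[A_+,A_-]$. The parts of eq.~(\ref{DG}) which raise $D$ by $2$, $1$, and $0$ read
\begin{equation}
[A_+,[A_0,A_+]]=0,\qquad 2[C,A_+]=A_+-[A_0,[A_0,A_+]],\qquad [A_0,C]=0 .
\label{three}
\end{equation}
We decompose $A_+=\sum_xE_x$ with
\begin{equation}
E_x=\sum_\alpha\Pi_{\alpha+x}A_+\Pi_\alpha ,
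\label{Ex}
\end{equation}
where $\Pi_\alpha$ are the spectral projectors of $A_0$. Then $[A_0,E_x]=xE_x$, and the last two relations in~(\ref{three}) give $[C,E_x]=\frac12(1-x^2)E_x$.

Under commutation with $A_0$ and $C$, the operator $[E_x,E_{x'}^\dagger]$ has the eigenvalues $x-x'$ and $(x'^2-x^2)/2$. For $x\ne x'$ these determine $x$ and $x'$. The sum of all these operators is $C$, whose eigenvalues are both zero. Hence $[E_x,E_{x'}^\dagger]=0$ for $x\neq x'$.

Similarly, the first relation in~(\ref{three}) is $\sum_{x<x'}(x'-x)[E_x,E_{x'}]=0$. Its terms are distinguished by $x+x'$ and $x^2+x'^2$, so each of them vanishes.

It follows that $[[E_x,E_x^\dagger],E_x]=\frac12(1-x^2)E_x$. We multiply by $E_x^\dagger$ and take the trace to get
\[
\tfrac12(1-x^2)\,{\rm tr}\,E_x^\dagger E_x={\rm tr}\,[E_x,E_x^\dagger]^2 .
\]
A non-zero $E_x$ is nilpotent and hence not normal, so $|x|<1$. With $x=1-2y$ and $E_x=\sqrt{y(1-y)}\,S_y^+$ we obtain mutually commuting spin operators ${\bf S}_y$ with $0<y<1$, and
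\begin{equation}
D=D'+\sum_yS_y^z,\qquad
A=A'+\sum_y\left[(1-2y)S_y^z+\sqrt{y(1-y)}\,(S_y^++S_y^-)\right].
\label{spins}
\end{equation}
The remainders $D'$ and $A'$ and the particle numbers $N_\uparrow$, $N_\downarrow$ commute with each other and with all ${\bf S}_y$. It remains to find which values of $y$, which spin representations, and which remainders occur.

\subsection{A basis labeled by words}

We remove the sign $(-1)^{l-l'}$ by a gauge transformation and define $z_l^\lambda=e^{-2\pi il\lambda/L}$ for integer or half-integer $\lambda$. Then
\begin{equation}
LA=\sum_{l\ne l',\sigma}\omega_{ll'}c^\dagger_{l\sigma}c_{l'\sigma},
\qquad
\omega_{ll'}=\frac{z_l^{1/2}z_{l'}^{1/2}}{z_l-z_{l'}} .
\end{equation}
We use the slave-fermion representation. States are polynomials in commuting variables $a_{l\sigma}$ and anticommuting variables $d_l$, $e_l$ which have degree one in the variables of each site. On these states
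\[
c^\dagger_{l\sigma}=a_{l\sigma}\partial_{e_l}+\sigma d_l\partial_{a_{l,-\sigma}},
\qquad
c_{l\sigma}=e_l\partial_{a_{l\sigma}}+\sigma a_{l,-\sigma}\partial_{d_l},
\]
and therefore
\begin{subequations}
\label{diff}
\begin{align}
LA_0&=-\sum_{l\ne l'}\omega_{ll'}\sum_\sigma\sum_{f=d,e}a_{l\sigma}f_{l'}\,\partial_{f_l}\partial_{a_{l'\sigma}},\\
LA_+&=\sum_{l\ne l'}\omega_{ll'}\,d_le_{l'}\left(\partial_{a_{l\downarrow}}\partial_{a_{l'\uparrow}}-\partial_{a_{l\uparrow}}\partial_{a_{l'\downarrow}}\right).
\end{align}
\end{subequations}
These differential operators preserve the degree on each site. They commute with the map ${\cal P}$ which discards all terms of a polynomial except those of degree one on every site.

We introduce the modes $a_\sigma(\lambda)=\sum_lz_l^\lambda a_{l\sigma}$ for integer $\lambda$, and $f(\mu)=\sum_lz_l^\mu f_l$ for $\mu\in\mathbb Z+\frac12$. We arrange them in one sequence,
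\begin{equation}
\xi_{4\lambda}=a_\downarrow(\lambda),\qquad \xi_{4\lambda+1}=a_\uparrow(\lambda),\qquad \xi_{4\mu}=d(\mu),\qquad \xi_{4\mu+1}=e(\mu).
\end{equation}
The residues $v=0,1,2,3$ modulo $4$ thus belong to the letters $\downarrow,\uparrow,\bullet,\circ$.

We call a sequence $v_1\le\dots\le v_L$ \emph{admissible} if only commuting modes are repeated. The corresponding states ${\cal P}\xi_{v_1}\cdots\xi_{v_L}$ span the Fock space. To each sequence we assign the weight
\begin{equation}
\Omega=\sum_iv_i^2-\frac1L\Bigl(\sum_iv_i\Bigr)^2+2N_c ,
\end{equation}
where $N_c$ is the number of charge letters. Note that $L\Omega$ is a non-negative integer. A common shift of all $v_i$ by $4$ preserves $\Omega$ and multiplies the state by $\prod_lz_l=-1$.

We call an admissible sequence \emph{tight} if there is no $i$ with $0<i<L$ for which lowering $v_{i+1},\ldots,v_L$ by $4$ leaves it admissible. In a tight sequence each $v_{i+1}$ is the smallest admissible successor of $v_i$ with its residue. Up to common shifts there is exactly one tight sequence for each word ${\bf s}$. We denote its state by $|{\bf s})$.

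Suppose that $v$ is not tight, and let $v'$ be the admissible sequence obtained by lowering its last $h$ entries, $0<h<L$. We sum the states obtained from $v'$ by raising $h$ of its entries by $4$ in all possible ways. The result is the state of $v'$ times the $h$-th elementary symmetric function of $z_1,\ldots,z_L$, which vanishes.

All terms in this sum have the same $\sum_iv_i$ and the same $N_c$. Their weight is largest precisely when the $h$ largest entries are raised. Ties occur only between identical commuting modes, and they all give the state of $v$ with the same sign. Hence the state of $v$ is a combination of states of lower weight.

By induction, every state of weight $\Omega$ is a combination of tight states of weight at most $\Omega$. The $4^L$ states $|{\bf s})$ therefore span the Fock space and form a basis. This argument adapts the construction of the descent basis by Garsia and Stanton~\cite{GS}.

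\subsection{Triangular form of the kinetic energy}

The operators~(\ref{diff}) act on two modes at a time. As in the Sutherland and Haldane-Shastry models~\cite{HS}, they squeeze the two mode indices together.

To $LA_0$ we add the operator
\[
\frac12\sum_{l\ne l'}\frac{z_l+z_{l'}}{z_l-z_{l'}}\,n_l^an_{l'}^f ,
\]
where $n^a$ and $n^f$ count spin and charge variables. It vanishes on physical states, because there $n^f=1-n^a$, and because its coefficients are antisymmetric and sum to zero over $l'$.

The amplitude $z^\lambda z'^\mu$ of a spin mode at $z$ and a charge mode at $z'$ is now mapped to
\[
\frac{\frac12(z+z')z^\lambda z'^\mu-z^{\mu+1/2}z'^{\lambda+1/2}}{z-z'} .
\]
Under $LA_+$ the modes $a_\uparrow(\lambda)a_\downarrow(\lambda')$ give $d$ at $z$ and $e$ at $z'$, with the amplitude
\[
z^{1/2}z'^{1/2}\,\frac{z^{\lambda'}z'^{\lambda}-z^\lambda z'^{\lambda'}}{z-z'} .
\]
Both divisions can be carried out, and the terms with $l=l'$ may then be included since ${\cal P}$ removes them. We obtain
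\begin{subequations}
\begin{align}
LA_0:&\quad a_\sigma(\lambda)f(\mu)\to\pm\Bigl[\tfrac12a_\sigma(\lambda)f(\mu)+\sum_{r=1}^{|\lambda-\mu|-1/2}a_\sigma(\lambda\mp r)f(\mu\pm r)\Bigr],\label{act0}\\
LA_+:&\quad a_\uparrow(\lambda)a_\downarrow(\lambda')\to{\rm sgn}(\lambda'-\lambda)\sum_{\mu\text{ between }\lambda,\lambda'}d(\mu)\,e(\lambda+\lambda'-\mu),\label{actp}
\end{align}
\end{subequations}
with the upper signs for $\lambda>\mu$. Every term conserves the sum $v+v'$ of the two indices. It thus changes $\Omega$ by half the change of $(v-v')^2$, plus twice the change of $N_c$.

In the sum in eq.~(\ref{act0}), the distance $|v-v'|$ drops from at least $4|\lambda-\mu|-1$ to at most $4|\lambda-\mu|-3$. These terms lower $\Omega$. The diagonal terms add up to $\frac12\sum{\rm sgn}(i-i')$, where $i$ runs over the positions of the spin letters and $i'$ over those of the charge letters. By antisymmetry we may let $i'$ run over all positions, and the sum becomes $L\alpha({\bf s})$.

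In eq.~(\ref{actp}) the initial distance is $\rho=|v-v'|\ge3$, and both new indices lie strictly between the old ones. Hence $\Omega$ changes by at most
\[
\tfrac12\left[(\rho-2)^2-\rho^2\right]+4=6-2\rho .
\]
The weight is conserved only in the process $\xi_v\xi_{v+3}\to\xi_{v+1}\xi_{v+2}$ with $v\equiv1$ modulo $4$. The result vanishes if $\xi_{v+1}$ or $\xi_{v+2}$ is already present. Otherwise the process flips an adjacent $\uparrow\downarrow$ into $\bullet\circ$, with a coefficient equal to the product of the multiplicities of $\xi_v$ and $\xi_{v+3}$. Every adjacent $\uparrow\downarrow$ in a tight sequence has distance $3$ and is flipped in this way. The new sequence is again tight, because the two neighboring gaps grow by one and reach $4$ only between equal charge letters.

Altogether,
\begin{equation}
A_0|{\bf s})=\alpha({\bf s})|{\bf s})+\ldots,
\qquad
A_+|{\bf s})=\sum_{j:\;s_js_{j+1}=\uparrow\downarrow}c_j({\bf s})\,|{\bf s}^j)+\ldots,
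\label{tri}
\end{equation}
where $c_j({\bf s})\ne0$ and the dots stand for basis states of lower weight. The operators $D$, $N_\uparrow$, and $N_\downarrow$ are diagonal in this basis.

\subsection{Sum rule and multiplicities}

The operators in eq.~(\ref{tri}) are block triangular with respect to $\Omega$. So are the projectors $\Pi_\alpha$, which are polynomials in $A_0$. Their diagonal blocks project onto the words with $\alpha({\bf s})=\alpha$. The flip on the bond $j$ changes $\alpha$ by $-\kappa_j-\kappa_{j+1}=1-2y_j$. By eq.~(\ref{Ex}), the diagonal blocks of $S_{y_j}^+$ therefore perform exactly this flip, with non-zero coefficients.

The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Hence
\begin{equation}
{\rm rank}\,S_{y_j}^+\ge4^{L-2},\qquad j=1,\ldots,L-1 .
\end{equation}
In a representation of spin $S$ the non-zero eigenvalues of $S^-S^+$ are at least $2S\ge1$. Thus
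\begin{equation}
{\rm tr}\,A_-A_+=\sum_yy(1-y)\,{\rm tr}\,S_y^-S_y^+\ge4^{L-2}\sum_{j=1}^{L-1}y_j(1-y_j)=4^{L-2}\,\frac{L^2-1}{6L}.
\label{ineq}
\end{equation}

We can also evaluate this trace in real space. Each hopping term creates a double occupancy in $4^{L-2}$ configurations, and different terms give different matrix elements. Therefore
\begin{equation}
{\rm tr}\,A_-A_+=2\cdot4^{L-2}\sum_{l\ne l'}\frac1{4L^2\sin^2[\pi(l-l')/L]}=4^{L-2}\,\frac{L^2-1}{6L}.
\end{equation}
The inequality~(\ref{ineq}) is saturated. It follows that only the values $y=y_j$ occur, that every pseudo-spin is $0$ or $1/2$, and that ${\rm rank}\,S^+_{y_j}=4^{L-2}$.

The Fock space thus has the form $\bigoplus_J(\mathbb C^2)^{\otimes J}\otimes M_J$, where $J$ is the set of bonds with pseudo-spin $1/2$. By eq.~(\ref{spins}), our operators are fixed up to unitary equivalence by the joint spectra, with multiplicities, of $(A',D',N_\uparrow,N_\downarrow)$ on the spaces $M_J$.

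Let $I_J$ be the range of $\prod_{j\in J}S^+_{y_j}$. It consists of the states in which all pseudo-spins in $J$ equal $1/2$ and point up, so that $I_J=\bigcap_{j\in J}I_{\{j\}}$. It contains one copy of $M_J$, and otherwise only contributions from sets larger than $J$. By descending induction on $J$, the joint spectra of $(A_0,D,N_\uparrow,N_\downarrow)$ on the spaces $I_J$ determine the required spectra on the spaces $M_J$.

For a subspace $I$, let $\bar I$ be the span of the highest-weight parts of its vectors. It has the same dimension as $I$. If $I$ is invariant under the four operators, their joint spectrum on $I$ equals that of their diagonal parts on $\bar I$.

Let $V_J$ be the span of the words which have $\bullet\circ$ on all bonds in $J$. The form of the diagonal blocks gives $\bar I_J\supset V_J$. For a single bond both spaces have dimension $4^{L-2}$, so they coincide. For general $J$ this implies
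\begin{equation}
V_J\subset\bar I_J\subset\bigcap_{j\in J}\bar I_{\{j\}}=\bigcap_{j\in J}V_{\{j\}}=V_J .
\end{equation}
The joint spectrum on $I_J$ is therefore read off from the words in $V_J$.

The operators defined by eq.~(\ref{eff}) also have the form~(\ref{spins}) with pseudo-spins $0$ and $1/2$. Their spaces $I_J$ are spanned by the same words, with the same eigenvalues. The two sets of operators are thus unitarily equivalent, which completes the proof.

\section{Construction of the variational parameters}
\label{appb}

The construction is a form of the classical continued fraction expansion of Routh and Stieltjes. Let ${\cal R}$ be the class of real rational functions of $q$ which have a non-negative imaginary part in the upper half plane, and which are finite and non-negative for $q\ge0$. By partial fractions these are the functions
\begin{equation}
R(q)=c_0+c_1q+\sum_i\frac{d_iq}{q+\tau_i},\qquad c_0,c_1\ge0,\quad d_i,\tau_i>0 .
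\end{equation}

Given positive numbers $a_i\ge|\delta|$, we split $\Phi(\epsilon)=\prod_{i=1}^m(a_i-\epsilon)$ into $\Phi_e(\epsilon^2)-\epsilon\,\Phi_o(\epsilon^2)$. According to eq.~(\ref{Phi}) we must realize
\begin{equation}
R=\frac QP=\frac1{2U}\left[\delta+\frac{\Phi_e(X)}{\Phi_o(X)}\right],\qquad X=\delta^2+4WUq .
\end{equation}
The phase of $\Phi(i\omega)$ falls monotonically from $0$ to $-m\pi/2$ as $\omega$ goes from $0$ to $\infty$. Hence all zeros of $\Phi_e$ and $\Phi_o$ are simple and negative, they alternate, and the largest belongs to $\Phi_e$. Both polynomials are positive for $X\ge0$. Their ratio therefore has negative residues and increases between its poles. Since $R(0)=\Phi(-\delta)/[2U\Phi_o(\delta^2)]\ge0$, we have $R\in{\cal R}$. The function $R$ has $\lfloor(m-1)/2\rfloor$ finite poles, and $c_1>0$ precisely for even $m$.

We now undo the correlators in eq.~(\ref{rec}), starting with the one applied last.

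(i) If $c_1>0$, we remove a Baeriswyl correlator,
\begin{equation}
b=\frac1{1+c_1},\qquad R\to b\,(R-c_1q).
\end{equation}
The new function lies in ${\cal R}$, has the same poles, and has $c_1=0$.

(ii) If $c_1=0$, the limit $R_\infty=R(\infty)$ is finite, and we remove a Gutzwiller correlator,
\begin{equation}
g=\frac{R_\infty}{1+R_\infty},\qquad R\to\frac{(1+R_\infty)R}{R_\infty-R}.
\end{equation}
If $R$ is constant, this correlator produces it from the Fermi sea, and we are done. Otherwise $R<R_\infty$ for $q\ge0$, and the map preserves the upper half plane. The new function then lies in ${\cal R}$, has $c_1>0$, and has one finite pole less.

The two steps alternate and end at the Fermi sea after $m$ steps, with all parameters in $[0,1]$. For example, $N=2$ and $L\to\infty$ in eq.~(\ref{exact}) give $a_1=\Lambda$, $R=W/U$, and $g=1/(1+U/W)$. This is the low-density value found in Ref.~\cite{GG}.

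\section{Derivation of the error bounds}
\label{appc}

We measure $x=\epsilon/\Lambda$ and the zeros $a_i$ in units of $\Lambda$, so that $k\le x\le1$. Note that $x^2\ge q$.

\subsection{Upper bounds}

We use two results from approximation theory. By Zolotarev's theorem in the form given in Ref.~\cite{BT}, for $0<k<1$ there are $m$ zeros in $[k,1]$ such that
\begin{equation}
\max_{k\le x\le1}B^2\le4e^{-\gamma m},\qquad \gamma=2\pi\frac{K(k)}{K(k')}\ge\frac{\pi^2}{\ln(4/k)} .
\label{Zol}
\end{equation}
By Ganelius' theorem, which Ref.~\cite{TOS} proves for all $r>0$, there are $m$ zeros in $(0,1]$ such that
\begin{equation}
\max_{0\le x\le1}x^r|B|\le C_r\,e^{-\pi\sqrt{mr}},
\label{Gan}
\end{equation}
with $C_r$ independent of $m$. As in section~\ref{energy}, we move zeros outside the range of $x$ to its nearest end, which only reduces $|B|$.

It suffices to treat the family with the weight $w_{|\delta|}\le1$. The other family contains it at the cost of one correlator, by setting its first parameter to zero. We then have
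\begin{equation}
\sin^2\theta\le B^2,\qquad \Delta_m\le\frac\Lambda2\int_{1-n}^1dq\;xB^2 .
\label{up}
\end{equation}
Together with eq.~(\ref{Zol}) this gives the upper bound in eq.~(\ref{offcrit}).

On a finite chain all pairs have $q\ge1/L$. We apply eq.~(\ref{Zol}) with $k=L^{-1/2}$ and use $1-\prod\cos^2\theta\le\sum\sin^2\theta$, where there are at most $L/2$ pairs. This gives eq.~(\ref{overlap}).

For $r=3/2$, eq.~(\ref{Gan}) reads $x^3B^2\le\eta$ with $\eta=C_{3/2}^2\,e^{-\pi\sqrt{6m}}$. Hence
\[
xB^2\le\min(x,\eta/x^2)\le\min(\eta^{1/3},\eta/q).
\]
For $\eta<1$ the integral in eq.~(\ref{up}) is at most $\eta\,[1+\frac23\ln(1/\eta)]$. This proves the upper bound in eq.~(\ref{crit}) for all $U$ and $n$. The finitely many remaining values of $m$ are absorbed into the constant.

\subsection{Lower bounds}

Since $B^2\le1$ we have $F(wB^2)\ge F(w)B^2$, where $w=w_{\pm\delta}$. For $k>0$ we introduce the probability density
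\begin{equation}
\rho(x)=\frac1{K(k')\sqrt{(x^2-k^2)(1-x^2)}},\qquad k<x<1,
\end{equation}
and its potential $V(a)=\int_k^1dx\,\rho(x)\ln|(x+a)/(x-a)|$.

The derivative $V'(a)$ is the principal value of $\int dx\,2x\rho(x)/(x^2-a^2)$, which is elementary in the variable $x^2$. It vanishes for $k<a<1$, and for $0<a<k$ it equals $\pi/[K(k')\sqrt{(k^2-a^2)(1-a^2)}]$. With $V(0)=0$ we find $V(a)=\pi K(k)/K(k')=\gamma/2$ on $[k,1]$. Thus $\int\rho\ln B^2\,dx=-\gamma m$ for any choice of zeros in this interval.

Jensen's inequality now gives
\begin{equation}
\int_k^1dx\;x^2F(w)B^2\ge e^{-\gamma m}\exp\left[\int_k^1dx\,\rho\,\ln\frac{x^2F(w)}\rho\right].
\end{equation}
The last integral is finite and independent of $m$. This proves the lower bound in eq.~(\ref{offcrit}).

At the Mott point $F(w)=(1-x)/2$. With $x=e^{-t}$, eq.~(\ref{main}) gives
\begin{equation}
\Delta_m\ge W\int_0^\tau dt\;e^{-3t}(1-e^{-t})B^2
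\end{equation}
for the optimal $B$ and any $\tau>0$. Following Newman~\cite{Newman} we use
\[
\int_0^\infty\frac{dx}x\,\ln\left|\frac{x+a}{x-a}\right|=\frac{\pi^2}2 ,
\]
which implies $\int_0^\tau dt\,\ln B^2\ge-m\pi^2$. In addition, $\int_0^\tau dt\,\ln(1-e^{-t})\ge-\pi^2/6$. Jensen's inequality for the uniform density on $[0,\tau]$ yields
\begin{equation}
\Delta_m\ge W\tau\exp\left[-\frac{3\tau}2-\frac{\pi^2(6m+1)}{6\tau}\right].
\end{equation}
The choice $\tau=(\pi/3)\sqrt{6m+1}$ gives the lower bound in eq.~(\ref{crit}).

\end{document}
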